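\documentclass[prd,twocolumn,amsmath,amssymb,floatfix]{revtex4-2}

\newcommand{\bb}{\bar B}
\newcommand{\bbs}{\bar B^*}
\newcommand{\bk}{\bar K}
\newcommand{\bks}{\bar K^*}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Super-exotic heavy mesons from $\bar K^{(*)}\bar B^{(*)}\bar B^{(*)}$
interactions\\ beyond the fixed center approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study three-meson systems with open $bbs$ flavour using a nonrelativistic Hamiltonian whose separable forces are matched to the two-body poles of the hidden gauge approach. Recoil and charge exchange are kept, and the fixed center approximation is replaced by analytical bounds on the three-body energy. Within this model we prove that $\bk\bb\bb$ with $I(J^P)=1/2(0^-)$ and $\bk\bbs\bbs$ with $1/2(0^-)$ and $1/2(2^-)$ are bound below their lowest breakup threshold, with all the isovector repulsions included. The first state, at $10.99$--$11.05$~GeV, has no open strong decay. For $\bks\bbs\bbs$ we prove that there is a $1/2(3^-)$ bound state if the isovector $\bbs\bbs$ force is not repulsive. We also show that there is no $S$-wave $0^-$ level within 20~MeV of the fixed center prediction, nor below the lowest breakup threshold.
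\end{abstract}

\maketitle

\section{Introduction}

The observation of the $X_0(2900)$ \cite{X0} and the $T_{cc}(3875)$ \cite{Tcc} has shown that there are mesons whose flavour alone excludes a $q\bar q$ structure. Both can be described as two-meson molecules, and the same dynamics predicts isoscalar $\bar K^{(*)}\bar B^{(*)}$ \cite{OR} and $\bar B^{(*)}\bbs$ \cite{Dai} bound states in the bottom sector.

With a third meson one can open three flavours (see Refs.~\cite{rev1,rev2} for reviews). Such super-exotic states have been proposed with $bbb$ \cite{GV}, $ccs$ \cite{IBO} and $cc\bar s$ \cite{Jia} content. For $bbs$, Bayar, Ikeno and Roca \cite{BIR} scattered a $\bks$ from an $I(J^P)=0(1^+)$ $\bbs\bbs$ cluster in the fixed center approximation (FCA). They obtained $0^-$, $1^-$ and $2^-$ structures 109--174~MeV below the three-meson threshold, with widths of 72--153~MeV. More recently, Chen, Meng, Wang and Zhu \cite{Chen} solved the related $BB^*K^*$ problem numerically with one-boson-exchange forces. They found only a $0^-$ state, and only for sufficiently strong $\sigma$ exchange.

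Two questions remain open. The first is whether the vector exchange dynamics of Refs.~\cite{OR,Dai} binds a third meson at all. The lowest breakup channel is a $\bar K^{(*)}\bar B^{(*)}$ molecule plus a free bottom meson, and this channel is absent from the FCA. The second is whether a $bbs$ meson can be narrow.

Other systems suggest where to look. In $K^-pp$ the binding comes from a kaon shared by two nucleons which are mostly in isospin 1 \cite{YA}. Kaon sharing also binds two heavy mesons when the subsystem is of the $D_{s0}^*(2317)$ type \cite{San,Ma,Val}. The $bbs$ case is less favourable, because all three light constituents are antiquarks and every isovector pair is strongly repulsive.

In the present work we treat this competition by means of inequalities, so that the only approximations are those which define the Hamiltonian. We will find bound states with an isovector-dominated heavy pair in $\bk\bb\bb$ ($0^-$), in $\bk\bbs\bbs$ ($0^-$, $2^-$) and, for the forces included in Ref.~\cite{BIR}, in $\bks\bbs\bbs$ ($3^-$). To our knowledge none of them has been predicted before, and the lightest is stable against strong decay. We will also see that the FCA overbinds the $\bks\bbs\bbs$ $0^-$ channel.

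\section{Formalism}

\subsection{Three-body Hamiltonian}

Particles 1 and 2 are identical bottom mesons of mass $M$, and particle 3 is the strange meson, of mass $m$. We define $\mu=mM/(m+M)$ and $\epsilon=2\mu/M$. In the overall rest frame we use the momenta $\vec k=\vec p_3$, $\vec p=\vec p_2$, $\vec p\,'=-\vec p_1=\vec p+\vec k$ and $\vec q=\vec p+\vec k/2$. The Hamiltonian is $H=T+V_1+V_2+V_{12}$, with
\begin{align}
T&=\frac{k^2}{2\mu}+\frac{\vec p\cdot\vec p\,'}{M}
 =\Big(1-\frac\epsilon4\Big)\frac{k^2}{2\mu}+\frac{q^2}{M},
\label{eq:T}\\
V_i&=\lambda\,|g\rangle\langle g|\,P_{i3}.
\label{eq:V}
\end{align}
Here $g(\vec k)\propto\theta(\Lambda-k)$ is normalized to one, and the projector acts at fixed momentum of the spectator. The operator $P_{ij}$ exchanges isospins, and equals $-1$ for $I_{ij}=0$ and $+1$ for $I_{ij}=1$.

The total isospin $1/2$ space has two dimensions. Let $\eta_1$ be the state with $I_{13}=0$, $\eta_1^\perp$ the one with $I_{13}=1$, and $\eta_2=P_{12}\eta_1$. In the basis $(\eta_1,\eta_1^\perp)$,
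\begin{equation}
P_{13}=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
P_{12}=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&-1\end{pmatrix}.
\label{eq:P}
\end{equation}

The total spin $S$ and orbital momentum $L$ are separately conserved. We call a channel \emph{symmetric} if its spin function is even under $1\leftrightarrow2$. We consider $\bk\bb\bb$, $\bk\bbs\bbs$ with $S=0,2$, and $\bks\bbs\bbs$ with $S=3$, which are symmetric, and $\bks\bbs\bbs$ with $S=0$, which is antisymmetric. In the last two cases every pair has spin 2 and spin 1, respectively, so a single $\lambda$ enters each channel.

\subsection{Two-body interaction}

A separable potential with a sharp form factor is the Hamiltonian counterpart of a Bethe-Salpeter equation with a cutoff \cite{Gam}. The opposite signs in Eq.~\eqref{eq:V} follow from $\rho$ and $\omega$ exchange, which give the factor $m_\omega^{-2}-3m_\rho^{-2}$ for $I=0$ and $m_\omega^{-2}+m_\rho^{-2}$ for $I=1$. The complete $\bks\bbs$ threshold potentials behave in the same way: for spins $0,1,2$ they are $-(29.2,30.6,35.2)g_V^2$ in $I=0$ \cite{OR} and $(29,30,35)g_V^2$ in $I=1$ \cite{BIR}, with $g_V=800/186$.

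We will often use \emph{cutoff units}, with momenta measured in $\Lambda$ and energies in $\Lambda^2/2\mu$. Writing $\langle\cdots\rangle_k$ for the average over the ball $k<1$, the loop function at energy $-E$ is
\begin{equation}
\ell(E)=\Big\langle\frac1{E+k^2}\Big\rangle_k
=3\Big(1-\sqrt E\arctan\frac1{\sqrt E}\Big).
\end{equation}
We fix $\lambda=1/\ell(B)$ from the two-body binding energy $B$. For $\Lambda=900$ (1050)~MeV, Table~I of Ref.~\cite{OR} gives $B=7$ (22)~MeV for $\bk\bb$ and 3 (15)~MeV for $\bk\bbs$. For $\bks\bbs$ it gives 62 (106)~MeV in spin 1 and 90 (145)~MeV in spin 2.

In symmetric channels an $S$-wave heavy pair has $I_{12}=1$. The vector exchange potential of Ref.~\cite{Dai} is then the same for $\bb\bb$ and $\bbs\bbs$. At threshold, and with the measure $d^3q/(2\pi)^3$, it reads
\begin{align}
V_{12}(\vec q,\vec q\,')&=v\,\theta(\Lambda_c-q)\,\theta(\Lambda_c-q'),\nn\\
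v&=\frac{g_V^2}{2}\Big(\frac1{m_\rho^2}+\frac1{m_\omega^2}\Big),
\label{eq:v}
\end{align}
with $v=3.05\times10^{-5}$~MeV$^{-2}$ and $\Lambda_c=400$--450~MeV.

In the antisymmetric channel an $S$-wave heavy pair has $I_{12}=0$, and $V_{12}=-\lambda_c|h\rangle\langle h|$ with normalized $h(\vec q)\propto\theta(\Lambda_c-q)$. The cluster used in Ref.~\cite{BIR}, bound by 40~MeV for $\Lambda_c=420$~MeV, corresponds to $\lambda_c=58.5$~MeV. Our bound will hold for any $\lambda_c\le59$~MeV.

We need two elementary inequalities. In cutoff units let $d=E+k^2$, so that the free propagator is
\begin{equation}
G=\frac1{T+E}=\frac1d-\epsilon\,\vec p\cdot\vec p\,'\,\frac Gd .
\label{eq:G}
\end{equation}
The first inequality is
\begin{equation}
\big\langle(\gamma p^2+\vec p\cdot\vec k)\,G/d\big\rangle_k\ge0
\quad\text{for }\gamma\ge\epsilon .
\label{eq:sym}
\end{equation}
Indeed, combining $\vec k$ and $-\vec k$ gives a positive denominator and the numerator $\gamma p^2(d+\epsilon p^2)-\epsilon(\vec p\cdot\vec k)^2\ge0$. With $\gamma=1$ we obtain
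\begin{equation}
D(p)\equiv\langle G\rangle_k\le\ell(E).
\label{eq:D}
\end{equation}
Hence, in the symmetric channels, the diagonal terms of the Faddeev equations are invertible for $E>B$. Their exchange kernels are square integrable, so the spectrum of $H$ below $-B$ is discrete.

The second inequality is, for real $a$ and $j=1,2$,
\begin{equation}
\Big|\int_K^\infty dk\,\frac{k\sin kR}{(k^2+a^2)^j}\Big|\le\frac1{K^{2j-1}R}.
\label{eq:tail}
\end{equation}
To obtain it, write $\sin kR={\rm Im}\,e^{ikR}$ and rotate the path to $k=K+is$, $s>0$. On this path $|k\pm ia|\ge K$, and therefore $|k/(k^2+a^2)|\le1/K$ by partial fractions.

\subsection{Variational wave function}

Let $\phi(\vec k)\propto g(\vec k)/(B+k^2/2\mu)$ be the normalized two-body bound state and $R$ the distance between the heavy mesons. In a symmetric channel we take the usual molecular orbital
\begin{equation}
\Psi=f(R)\big[\phi(\vec r_3-\vec r_1)\,\eta_1+\phi(\vec r_3-\vec r_2)\,\eta_2\big].
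\label{eq:Psi}
\end{equation}
We define $W=\lambda\langle g|\phi\rangle^2$ and the overlaps
\begin{equation}
s(R)=\langle\phi|e^{i\vec k\cdot\vec R}|\phi\rangle,\qquad
y(R)=\frac{\langle g|e^{i\vec k\cdot\vec R}|\phi\rangle}{\langle g|\phi\rangle}.
\end{equation}
Using $(B+k^2/2\mu)\phi=\lambda\langle g|\phi\rangle g$ and Eq.~\eqref{eq:P}, the matrix elements in the state $\Psi$ are
\begin{align}
\langle B+k^2/2\mu\rangle&=W\!\int\! d^3R\,(2+y)f^2,\nn\\
\langle V_1+V_2\rangle&=W\!\int\! d^3R\,(-2-2y+y^2)f^2,\nn\\
\langle\vec p\cdot\vec p\,'\rangle&=\int\! d^3R\,(2+s)f'^2 .
\label{eq:me}
\end{align}
The first two lines add up to the exchange potential $-Wy(1-y)$. These expressions are exact, including recoil.

We now measure momenta in units of $\kappa=\sqrt{2\mu B}$ and set $x=\kappa/\Lambda$, $b=\Lambda_c/\kappa$ and $u=Rf$. We also introduce
\begin{align}
w(k)&=\frac4\pi\frac{k^2}{(1+k^2)^2},\quad
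c=\frac{\pi x/2}{1-x\arctan(1/x)},\nn\\
n&=\int_0^{1/x}\!w\,dk=1-\frac2\pi\Big(\arctan x+\frac x{1+x^2}\Big),\nn\\
\hat s&=ns=\int_0^{1/x}\!w\,\frac{\sin kR}{kR}\,dk,\nn\\
\hat y&=\frac{Ry}c=\frac2\pi\int_0^{1/x}\frac{k\sin kR}{1+k^2}\,dk,
\end{align}
in terms of which $Wc=1/(\mu n)$.

The Fourier transform of $f$ is $4\pi\sigma'(p)/p^2$, where $\sigma(p)=\int_0^\infty dR\,u'\sin(pR)/R$. Since $|\eta_1+\eta_2|^2=3$, the expectation value of $V_{12}$ is $12v/\pi^2$ times the mean of $O^2$ with weight $w/n$, where
\begin{equation}
O(k)=\frac1{4\pi}\int_{|\vec p+\vec k/2|<b}d^3p\,\frac{\sigma'(p)}{p^2}.
\label{eq:O}
\end{equation}
Thus ${\cal E}=(nM/8\pi)\langle\Psi|H+B|\Psi\rangle$ is given by
\begin{align}
{\cal E}={}&\int_0^\infty\! dR\,\Big[\Big(n+\frac{\hat s}2\Big)R^2f'^2
-\frac{\hat yRf^2}\epsilon+\frac{c\,\hat y^2f^2}\epsilon\Big]\nn\\
&+\zeta\int_0^{1/x}\!dk\,w\,O^2,\qquad \zeta=\frac{3Mv\kappa}{2\pi^3}.
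\label{eq:E}
\end{align}

A three-body state exists below the breakup threshold whenever ${\cal E}<0$ for some $f$. We may use functions with $f\sim1/R$ at large distance. If they are multiplied by $e^{-\delta R}$, then $u'$ converges in $L^2$ and every term of Eq.~\eqref{eq:E} converges as $\delta\to0$.

\subsection{Binding with a $\bk$}

Here we assume
\begin{equation}
\epsilon\le0.1716,\qquad x\le0.135,\qquad b^2\ge8,
\label{eq:range}
\end{equation}
and choose $u=1-(1+R)e^{-R}$, which keeps the heavy mesons apart. The integrals needed, all over $0<R<\infty$, are
\begin{align}
\int R^2f'^2&=\tfrac14,\nn\\
Y\equiv\int e^{-R}Rf^2&=\ln\tfrac43-\tfrac29=0.06546,\nn\\
\int e^{-R}R^2f'^2&=\tfrac2{27}-Y=0.00861,\nn\\
\int f'^2&=\tfrac12-\tfrac43(1-\ln2)=0.09086,\nn\\
\int e^{-2R}f^2&=\tfrac14-2\ln\tfrac98=0.01443,\nn\\
\int f^2/R^2&=\tfrac23(1-\ln2)=0.20457 .
\end{align}
We bound the terms of Eq.~\eqref{eq:E} in turn.

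\emph{Overlap term.} Equation~\eqref{eq:tail} gives $\hat s\le e^{-R}+4x^3/(\pi R^2)$. Therefore $\frac12\int\hat sR^2f'^2\le0.0045$.

\emph{Quadratic exchange term.} Equation~\eqref{eq:tail} also gives $|\hat y-e^{-R}|\le2x/(\pi R)$. By the triangle inequality in $L^2$, and since $c\le1.949x$,
\begin{equation}
\frac c\epsilon\int\hat y^2f^2\le\frac c\epsilon(0.1202+0.288x)^2\le0.288x .
\end{equation}
On the other hand $(1-n)/4\ge x/[\pi(1+x^2)]\ge0.312x$. This term and the kinetic term $n/4$ thus add up to at most $1/4$.

\emph{Linear exchange term.} We have
\begin{equation}
\int\hat yRf^2=Y-\frac2\pi\int_{1/x}^\infty dk\,\frac{k\,\Phi}{1+k^2},
\end{equation}
where $\Phi=\int dR\,u^2\sin(kR)/R$. In terms of $z=1/k$,
\begin{align}
\Phi={}&2\arctan z-\arctan2z-\frac{2z}{1+z^2}\nn\\
&+\frac{2z}{1+4z^2}+\frac{4z^3}{(1+4z^2)^2},\nn\\
\frac{d\Phi}{dz}={}&-\frac{4z^4(10-7z^2-44z^4)}{(1+z^2)^2(1+4z^2)^3}.
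\end{align}
Hence $\Phi<0$ for $0<z\le x$, and this term contributes at most $-Y/\epsilon\le-0.3814$.

\emph{Heavy meson repulsion.} For our trial function $\sigma(p)=p/(1+p^2)$, which lies between 0 and $1/2$. We integrate Eq.~\eqref{eq:O} along rays from the origin. If $k>2b$, fewer than half of the rays meet the ball, and $|O|\le1/4$.

If $k<2b$, each line through the origin leaves the ball at distances $p_\pm$, with $p_+p_-=\Pi\equiv b^2-k^2/4$. Then $O$ is the average over lines of
\begin{equation}
\frac{\sigma(p_+)+\sigma(p_-)}2=\frac{(1+\Pi)\,\xi}{(\Pi-1)^2+4\xi^2},
\end{equation}
where $\xi=(p_++p_-)/2\ge\sqrt\Pi$. The maximum over $\xi$ is $\sqrt\Pi/(1+\Pi)$ for $1\le\Pi\le3+2\sqrt2$, and $(\Pi+1)/[4(\Pi-1)]$ for larger $\Pi$. It decreases with $\Pi$. Thus $O^2$ is at most $1/9$, $0.1263$ and $0.16$ for $\Pi\ge7$, $23/4$ and $4$, respectively, and it never exceeds $1/4$.

For $b^2=8$, the regions $0<\Pi<7$, $23/4$, $4$ are the intervals from $k=2,3,4$ up to $\sqrt{32}$. The integrals of $w$ over them are below $0.3293$, $0.1754$ and $0.0853$. For larger $b$ the intervals shrink and move to the right, where $w$ is smaller. Therefore
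\begin{align}
\int_0^{1/x}\!wO^2dk\le{}&\frac n9+0.0152(0.3293)\nn\\
&+0.0337(0.1754)+0.09(0.0853)\nn\\
\le{}&\frac n9+0.0186 .
\end{align}

Adding all the terms, ${\cal E}\le-0.1269+\zeta(n/9+0.0186)$. In the range \eqref{eq:range} the three-body system is therefore bound if
\begin{equation}
\zeta\,(n+0.168)\le1.14 .
\label{eq:crit}
\end{equation}

\subsection{Binding with a $\bks$}

We now assume $\epsilon\le0.29$ and $0.36\le x\le0.45$, and set $V_{12}=0$. We take $f=(1+R^2/a^2)^{-1/2}$ with $a=5/2$, for which $\int R^2f'^2=3\pi a/16$ and $\int Rf'^2=1/4$.

From $|\sin kR|\le1$ we get $|\hat s|\le2/(\pi R)$, so the overlap term is at most $1/(4\pi)$. From $f\le1$ and Parseval's identity we get $\int\hat y^2f^2\le\int\hat y^2=n/2$. Finally, $\int dR\,Rf^2\sin kR=\frac\pi2a^2e^{-ak}$, and hence
\begin{equation}
\int\hat yRf^2=a^2\int_0^{1/x}dk\,\frac{k\,e^{-ak}}{1+k^2}\ge0.650 .
\end{equation}
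Indeed, with an infinite upper limit this expression equals $a^2[(\pi/2-{\rm Si}\,a)\sin a-{\rm Ci}\,a\cos a]=0.6544$, and the part above $1/x$ is less than $0.004$.

The norm $n$ decreases with $x$, so $n\le0.578$. The product $cn/2$ is the mean of $1/(1+k^2)$ on $[0,1/x]$ with weight $k^2/(1+k^2)$. It increases with $x$, so $cn/2\le0.361$. We conclude that
\begin{equation}
{\cal E}\le0.578\,\frac{15\pi}{32}+\frac1{4\pi}-\frac{0.650-0.361}{0.29}<-0.06,
\label{eq:crit3}
\end{equation}
and the system is bound. An attractive $V_{12}$, too weak to bind the heavy pair, lowers ${\cal E}$ further without moving the threshold.

\subsection{Upper limits on the binding energy}

We call $E_B$ the three-body binding energy measured from $2M+m$. To limit it from above we return to cutoff units and use an argument of the Birman-Schwinger type \cite{BS}.

For any Bose symmetric $\Psi$, write $\langle g|\Psi\rangle=a_0(\vec p)\,\eta_1+a_1(\vec p)\,\eta_1^\perp$. Then $\langle V_1+V_2\rangle=2\lambda(\|a_1\|^2-\|a_0\|^2)$. With $F=\lambda a_0$ and a real number $t$, define
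\begin{equation}
\Xi=g(\vec k)F(\vec p)\,(\eta_1-t\,\eta_1^\perp)+(1\leftrightarrow2),
\end{equation}
where the exchange includes the spins. If $H_0=T+V_{12}+E$ is positive, then $\langle\Psi|H_0|\Psi\rangle\ge2\,{\rm Re}\langle\Xi|\Psi\rangle-\langle\Xi|H_0^{-1}|\Xi\rangle$. Completing the square in $a_1$ we obtain
\begin{equation}
\frac12\langle\Psi|H+E|\Psi\rangle\ge\frac{1-t^2}\lambda\|F\|^2
-\frac12\langle\Xi|H_0^{-1}|\Xi\rangle .
\label{eq:BS}
\end{equation}

\emph{Symmetric channels.} If $V_{12}\ge0$ we have $H_0^{-1}\le G$. For $t=2-\sqrt3$, Eq.~\eqref{eq:P} shows that the two terms of $\Xi$ are orthogonal in isospin. By Eq.~\eqref{eq:D}, the term subtracted in Eq.~\eqref{eq:BS} is then at most $(1+t^2)\ell(E)\|F\|^2$. Since $(1-t^2)/(1+t^2)=\sqrt3/2$, every level satisfies
\begin{equation}
\ell(E_B)\ge\frac{\sqrt3}2\,\ell(B).
\label{eq:upper}
\end{equation}
In other words, the second heavy meson cannot do more than a 15.5\% increase of the two-body coupling.

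\emph{The $S$-wave $0^-$ channel of $\bks\bbs\bbs$.} Here $L=S=0$ and $F$ is radial. We take $t=0$, so that $\Xi=g\,[F(p)\eta_1-F(p')\eta_2]$. For $E>\lambda_c$,
\begin{equation}
H_0^{-1}=G+G|h\rangle\tau\langle h|G,\qquad
\tau=\frac{\lambda_c}{1-\lambda_c\langle h|G|h\rangle}.
\end{equation}
Using $|\eta_1-\eta_2|^2=1$ we find
\begin{align}
\tfrac12\langle\Xi|H_0^{-1}|\Xi\rangle={}&\langle F|D-\tfrac12X|F\rangle\nn\\
&+\tfrac12\big\langle\tau\,|\langle h|G|F\rangle|^2\big\rangle_k ,
\label{eq:two}
\end{align}
where the exchange operator $X$ has the kernel $g^2(\vec p\,'-\vec p\,)\,G$.

In the first line we insert Eq.~\eqref{eq:G}, which gives $X=X_0-\epsilon X_1$, with kernels $g^2/d$ and $g^2\,\vec p\cdot\vec p\,'G/d$. The inequality $2|pF(p)\,p'F(p')|\le|pF(p)|^2+|p'F(p')|^2$ implies $X_1\le p^2\langle G/d\rangle_k$. Equation~\eqref{eq:sym} with $\gamma=1/2$ then yields
\begin{equation}
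D-\tfrac12X\le\ell(E)-\tfrac12X_0 .
\end{equation}
The operator $X_0$ is local, $X_0(R)=(3/R)\int_0^1dk\,k\sin(kR)/d$, and it is positive for $R\le\pi$. For $R>\pi$ and $\sqrt E\le0.425$, Eq.~\eqref{eq:tail} gives
\begin{equation}
X_0(R)\ge\frac{3\pi}{2R}e^{-0.425R}-\frac3{R^2}>-0.03 ,
\end{equation}
the minimum of the middle expression being $-0.027$, near $R=7.5$.

In the second line of Eq.~\eqref{eq:two} we use $G\le1/d'$, where $d'=E+rk^2$ and $r=1-\epsilon/4$. Because $F$ is radial, only the $S$-wave part in $\vec p$ of $h(\vec p+\vec k/2)$ contributes to $\langle h|\,|F|\,\rangle$. If $P_0$ is the probability of that part, the Cauchy-Schwarz inequality gives
\begin{equation}
\tau\,|\langle h|G|F\rangle|^2\le\frac{\lambda_cP_0}{d'(d'-\lambda_c)}\|F\|^2 .
\end{equation}
Let $\nu=k/(2\Lambda_c)$. When a sphere of radius $\varrho\Lambda_c$ cuts the displaced ball, the fraction of it lying inside is $[1-(\varrho-\nu)^2]/(4\varrho\nu)$. Integrating the squared fraction with $3\varrho^2d\varrho$, we get $P_0=1-\nu+\nu^3/5$ for $\nu\le1$ and $P_0=1/(5\nu^2)$ for $\nu\ge1$. In both cases $P_0\le1/(1+3\nu^2)$.

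Partial fractions now bound the second line of Eq.~\eqref{eq:two} by $Q\|F\|^2$, with
\begin{equation}
Q=\frac C{2r}\Big[\frac{\ell(A_1)-\ell(C)}{C-A_1}-\frac{\ell(A_2)-\ell(C)}{C-A_2}\Big],
\end{equation}
$A_1=(E-\lambda_c)/r$, $A_2=E/r$ and $C=4\Lambda_c^2/3$. By Eq.~\eqref{eq:BS}, this channel has no level with $E_B>E$ if
\begin{equation}
\ell(E)+0.015+Q\le\ell(B).
\label{eq:crit0}
\end{equation}

\section{Results}

We use masses that reproduce the thresholds of Ref.~\cite{OR}. In MeV, $(m,M)$ is $(495.2,5279.5)$ for $\bk\bb$, $(495.7,5324.7)$ for $\bk\bbs$ and $(893.9,5324.7)$ for $\bks\bbs$. This gives $\epsilon=0.1715$, $0.1703$ and $0.2875$. All our numbers are values of the closed expressions above.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
\hline\hline
 & $\Lambda$ & $B$ & $x$ & $n$ & $\zeta$ & $\zeta(n+0.168)$\\ \hline
$\bk\bb\bb$   & 900  & 7  & 0.088 & 0.888 & 0.62 & 0.65\\
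              & 1050 & 22 & 0.134 & 0.831 & 1.10 & 1.10\\
$\bk\bbs\bbs$ & 900  & 3  & 0.058 & 0.926 & 0.41 & 0.45\\
              & 1050 & 15 & 0.111 & 0.860 & 0.92 & 0.94\\
\hline\hline
\end{tabular}
\caption{Input for Eq.~\eqref{eq:crit}, with $\Lambda$ and $B$ in MeV. Binding is guaranteed when the last column does not exceed 1.14.}
\label{tab:input}
\end{table}

We begin with the $\bk$ systems, whose parameters are collected in Table~\ref{tab:input}. The largest binding momentum is $\kappa=141.1$~MeV, so $b^2\ge8$ for all $\Lambda_c\ge400$~MeV. Equations~\eqref{eq:range} and \eqref{eq:crit} hold in every case. Hence $\bk\bb\bb$ has a $1/2(0^-)$ bound state, and $\bk\bbs\bbs$ has $1/2(0^-)$ and $1/2(2^-)$ bound states, with the full repulsion of Eq.~\eqref{eq:v}. For $B\le17$~MeV the criterion holds even with $n=1$, and therefore for every $\Lambda\ge\kappa/0.135$.

\begin{table}[t]
\centering
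\begin{tabular}{c|c|c|c}
\hline\hline
 & $J^P$ & $\Lambda=900$ & $\Lambda=1050$\\ \hline
$\bk\bb\bb$ (11054)    & $0^-$     & $7<E_B\le29$   & $22<E_B\le61$\\
$\bk\bbs\bbs$ (11145)  & $0^-,2^-$ & $3<E_B\le20$   & $15<E_B\le49$\\
$\bks\bbs\bbs$ (11543) & $3^-$     & $90<E_B\le134$ & $145<E_B\le210$\\ \hline
$\bks\bbs\bbs$, $L=0$  & $0^-$     & $E_B\le89$     & $E_B\le129$\\
FCA \cite{BIR}         & $0^-$     & 109            & 150\\
\hline\hline
\end{tabular}
\caption{Limits on the binding energy of the lowest level, measured from the three-meson threshold given in brackets. All entries are in MeV. The first three rows are states shown to exist, the third with $V_{12}=0$. The fourth row is an exclusion limit.}
\label{tab:results}
\end{table}

In Table~\ref{tab:results} we combine these results with Eq.~\eqref{eq:upper}. The upper ends of the intervals ignore the heavy meson repulsion and the kinetic energy of the spectator. We thus expect the actual values to be much closer to the lower ends.

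The $\bk\bb\bb$ state has a mass between 10993 and 11048~MeV, more than 300~MeV below the structures of Ref.~\cite{BIR}. It lies below the $[\bk\bb]\bb$ threshold. It cannot decay into a $\bk$ and the $1^+$ tetraquark $T_{bb}$, because $J=0$ would require a $P$ wave and hence positive parity. The $\bk\pi T_{bb}$ and $\Omega_{bb}\bar N$ channels open at about 11.12 and 11.21~GeV for the lattice masses of Refs.~\cite{Tri,Brown}. Provided that the $T_{bb}$ is the only $bb\bar q\bar q$ state below the $\bb\bb$ threshold, this super-exotic meson can therefore decay only electromagnetically or weakly.

We turn to $\bks\bbs\bbs$ with $S=3$. The two cutoffs give $x=0.412$ and $0.449$, so Eq.~\eqref{eq:crit3} applies. With the forces that enter Ref.~\cite{BIR}, which include no isovector $\bbs\bbs$ interaction, there is a $1/2(3^-)$ state below the lowest threshold, $[\bks\bbs]_{2^+}\bbs$. An $S$-wave $\bks$ on a spin-1 cluster cannot reach this channel. If the $\bks\bbs$ spin splittings are neglected, the same proof gives two $1^-$ states and one $2^-$ state degenerate with it.

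The $3^-$ result depends on the $I=1$, spin-2 $\bbs\bbs$ force. Static lattice potentials are attractive at short distance in this channel, without producing binding \cite{Det,Bic}, which is the situation covered by our proof. Vector exchange alone gives instead the repulsion of Eq.~\eqref{eq:v}, and for that case we make no claim of existence.

For the $S$-wave $0^-$ channel we evaluate Eq.~\eqref{eq:crit0} with $\lambda_c=59$~MeV, $\Lambda_c=420$~MeV and the spin-1 values of $B$. For $\Lambda=900$~MeV, $E=89$~MeV and for $\Lambda=1050$~MeV, $E=129$~MeV, it reads
\begin{align}
1.5462+0.015+0.1595&<1.7256,\nn\\
1.5139+0.015+0.0809&<1.6137,
\end{align}
with $\sqrt E=0.410$ and $0.423$ in cutoff units. Any level is thus at least 20~MeV above the FCA position. It is also above the $[\bks\bbs]_{2^+}\bbs$ threshold, which lies at $E_B=90$ and 145~MeV.

The discrepancy has a simple origin. The FCA essentially adds the binding of the isoscalar cluster to that of the isoscalar $\bks\bbs$ molecule. By Eq.~\eqref{eq:P}, however, a state with $I_{13}=0$ has $I_{12}=0$ with probability only $1/4$.

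Widths do not remove the discrepancy. Suppose that the $\bks$ decay and the box diagrams are represented by a term $-i\Gamma/2$, with any Hermitian $\Gamma$ that conserves $L$ and $S$. For a normalizable eigenstate, the real part of the eigenvalue is still an expectation value of $H$. The upper limits of Table~\ref{tab:results} then apply to the complex poles as well. The existence proof for the $3^-$ state, in contrast, refers to the problem without widths.

Finally, we comment on the model dependence. Our Hamiltonian is nonrelativistic and isospin symmetric, and its cutoff acts on the strange meson momentum in the overall rest frame. It reproduces the pole positions of Ref.~\cite{OR}, but the residues only approximately. For example, the $\bk\bb$ coupling is 18--25~GeV instead of 17--22~GeV. These simplifications, and any change in $v$, matter most for $B=22$~MeV, where the margin in Table~\ref{tab:input} is small. The $\bk\bar B^{(*)}$ molecules are themselves predictions, and a recent lattice search found no conclusive evidence for them \cite{Tri}.

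\section{Summary}

We have derived upper and lower bounds on the energy of three-meson systems with open $bbs$ flavour, without freezing any pair. The input consists of the two-body poles, cutoffs and heavy meson forces of the hidden gauge approach, and no new parameter is introduced.

Within this model, sharing a $\bk$ overcomes the isovector repulsions and binds $\bk\bb\bb$ with $J^P=0^-$ and $\bk\bbs\bbs$ with $0^-$ and $2^-$. The same mechanism binds $\bks\bbs\bbs$ with $3^-$ if the heavy pair does not repel. The FCA binding energy of the $\bks\bbs\bbs$ $0^-$ state is excluded, whereas our bounds do not settle its $1^-$ and $2^-$ channels for the physical spin splittings. The lightest new state, near 11.0~GeV, would be a super-exotic meson stable against strong decay. A lattice determination of the near-threshold $\bk\bb$ and $\bb\bb$ amplitudes would test the input on which its existence rests.

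\end{document}
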